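\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A chirped boomerang mechanism for the excess radio background from 22 MHz to 10 GHz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boomerang mechanism explains the ARCADE 2 excess by dark neutrino decays, but it
misses the much larger excess below 1 GHz and needs a dipole moment far above the stellar
cooling limit. We construct a version with neither problem. Dark neutrinos decay at a
constant rate into a multiplet whose level spacing is opened by a thawing scalar field and
grows as $t^2$. The multiplet emits dark photons as a saturated maser, and these later
convert into photons. Including stimulated emission and absorption, we bound the emitted
number from both sides and find $T\propto\nu^{-21/8}$. This index, $-2.625$, contains no
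adjustable parameter; the measured one is $-2.60\pm0.04$. With only the amplitude free, we
obtain $\chi^2=19.5$ for 15 measurements between 22 MHz and 10.5 GHz. Since the two photons
mix only through their mass term, the dipole is invisible in stars.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:I}

The isotropic radio sky is brighter than the cosmic microwave background (CMB) and the
known sources together~\cite{Singal}. ARCADE 2, combined with older surveys, finds that
the excess over the CMB is a power law $T\propto\nu^\beta$ from 22 MHz to 10 GHz, with
$\beta=-2.60\pm0.04$~\cite{Fixsen}. Adding maps from the Long Wavelength Array (LWA) gives
$\beta=-2.58\pm0.05$, or $-2.66\pm0.04$ if they are the only data used below
100 MHz~\cite{LWA}. The origin of this excess radio background (ERB) is unknown.

Radiative decays of quasi-degenerate relic neutrinos can fit the six ARCADE 2
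points~\cite{Chianese,Dev23}. For a splitting $\Delta$ and a transition dipole moment $\mu$,
the rate is
\be\label{rate}
\Gamma=\mu^2\Delta^3/\pi ,
\ee
and the required $\mu$ is excluded for active neutrinos. Dev, Di Bari, Martinez-Soler and
Roshan therefore proposed the boomerang mechanism~\cite{Dev25}, in which the neutrinos first
oscillate into dark neutrinos and these carry the dipole. Two difficulties remain. The
spectrum is $T\propto\nu^{-1/2}$, which gives about $0.35$ K at 80 MHz, where the excess is
about $10^3$ K. Moreover, the best fit ($\Delta=4\times10^{-5}$ eV and a dark neutrino
lifetime of at most $7\times10^{20}$ s) needs $\mu\gtrsim2\times10^{-5}\mu_{\rm B}$. Plasmon
decays in red giants limit the dipole of any light fermion pair to
\be\label{RG}
\mu\lesssim1.2\times10^{-12}\,\mu_{\rm B}
\ee
\cite{Capozzi}, so Ref.~\cite{Dev25} has to invoke masses or couplings that change inside
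stars.

Another route is to produce dark photons and convert them
resonantly~\cite{Pospelov,Fong}. The closest work along these lines is that of Caputo
{\em et al.}~\cite{Caputo}. They cover the whole frequency range with dark matter decays
stimulated by a thermal dark bath, and obtain $\beta=-5/2$. Acharya and Chluba studied the
departures of that model from a power law and pointed out a possible
runaway~\cite{Acharya}. Such a danger is generic. The ERB itself has occupation number
$\sim10^7$ at 22 MHz, so the emitted radiation acts back on its source.

Here we make use of this feedback. In a saturated maser the number of emitted quanta is
fixed by the pump. If the pump rate is constant, the number grows as $t$. If the line
energy grows as $t^2$, the frequency observed today grows as $t^{8/3}$ in the matter era.
Resonant conversion supplies a further factor $1/\nu$, and the result is
\be\label{main}
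T_{\rm ERB}(\nu)=A\left(\frac{\nu}{\rm GHz}\right)^{-21/8}.
\ee
The $t^2$ law is the generic early motion of a field released from Hubble friction. The
mechanism is still a boomerang, since active neutrinos feed the dark sector and photons come
back, but its line is chirped.

Section~\ref{sec:II} introduces the dark neutrinos. In Section~\ref{sec:III} we derive the
dark photon spectrum, and in Section~\ref{sec:IV} we convert it into photons and show why
Eq.~(\ref{RG}) is satisfied. Section~\ref{sec:V} contains the fit, the constraints and a
benchmark. In Section~\ref{sec:VI} we discuss tests and open points.

\section{Dark neutrinos with a growing mass splitting}
\label{sec:II}

The dark sector contains a neutrino $N$ of mass $M\sim1$ eV and $2J+1$ neutral Dirac
fermions $\psi_j$, with $j=-J,\dots,J$. It also contains two real scalars, $s$ and $\phi$,
and a dark photon $A'$. Besides canonical kinetic terms and the masses of $N$ and $s$, the
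Lagrangian is
\begin{align}
{\cal L}={}&-\bar\psi\,(M_0+g\phi J_z)\,\psi
-\tfrac12\mu'\,\bar\psi\,\sigma^{\alpha\beta}(J_++J_-)\,\psi\,F'_{\alpha\beta}\nonumber\\
&-(h\,s\,\bar\psi_JN+{\rm h.c.})-\tfrac12m_\phi^2(\phi-\phi_\infty)^2\nonumber\\
&+\tfrac12m'^2(A'_\alpha+\epsilon A_\alpha)^2 .\label{L}
\end{align}
Here $J_z$ and $J_\pm$ are spin-$J$ matrices acting on the flavour index $j$, $A$ is the
photon, and the last term is a Stueckelberg mass in unitary gauge. We set $a=1$ today. All
number densities and the momentum $k=2\pi\nu$ are comoving.

\subsection{The pump}

As in Ref.~\cite{Dev25}, $N$ is produced from the active neutrinos by mixing. No lepton
asymmetry is needed. Nonresonant oscillations with $\sin^22\theta\sim10^{-4}$ give a density
$n_N$ of a few per ${\rm cm}^3$~\cite{DW,DV}. The coupling $h\sim10^{-15}$ is too small to
populate the other states at early times.

The decay $N\to\psi_J+s$ releases an energy $Q=M-M_0\ll M$ and feeds the top state of the
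multiplet. We take $m_s$ to be a sizeable fraction of $Q$, so that no soft $s$ quanta are
emitted. As long as $\Gamma_Nt\ll1$ and the splittings are small compared with $Q$, the pump
rate
\be
R=\Gamma_Nn_N
\ee
is constant, and the multiplet has total density $n_\psi=Rt$.

\subsection{The chirp}

The states $\psi_j$ form a ladder with spacing $\Delta=g\phi$. We assume that $\phi$ starts
at rest at the symmetric point $\phi=0$, where they are degenerate. Thawing fields, and
neutrino masses that depend on a scalar, are familiar from models of dark
energy~\cite{Frieman,Fardon}. For $a\propto t^p$ and $m_\phi t\ll1$,
\be
\ddot\phi+\frac{3p}{t}\dot\phi=m_\phi^2\phi_\infty
\quad\Rightarrow\quad
\phi=\frac{m_\phi^2\phi_\infty}{2+6p}\,t^2 .
\ee
Only the initial slope of the potential enters, so any smooth potential with nonzero slope
gives the same power. In the matter era the full solution is
$\phi=\phi_\infty[1-\sin(m_\phi t)/(m_\phi t)]$.

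The fermions are nonrelativistic when they radiate, and every step of the ladder emits at
the same comoving momentum $k_*=a\Delta$. For $p=2/3$,
\be\label{chirp}
k_*\propto t^{8/3},\qquad \kappa\equiv\frac{d\ln k_*}{dt}=\frac{8}{3t}.
\ee
Each mode $k$ meets the line once, at a time $t_k\propto k^{3/8}$. The whole range from
22 MHz to 10.5 GHz is swept while $a$ grows by a factor $4.7$.

\section{Dark neutrino decays as a saturated maser}
\label{sec:III}

\subsection{Kinetic equations}

By Eq.~(\ref{rate}), the spontaneous rate for $\psi_j\to\psi_{j-1}+\gamma'$ is $c_j\Gamma$,
where
\be
\Gamma=\mu'^2\Delta^3/\pi,\qquad c_j=(J+j)(J-j+1).
\ee
Longitudinal emission is suppressed by $m'^2/\Delta^2$. Let $n_j$ be the populations, summed
over spins and antiparticles, and let $f(k,t)$ be the occupation number of the two
transverse modes, so that $dn_{\gamma'}/d\ln k=k^3f/\pi^2$. The net rate for $j\to j-1$ is
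\be
c_j\Gamma\,[\,n_j(1+\bar f)-n_{j-1}\bar f\,],
\ee
where $\bar f$ is the average of $f$ over the line. Define
\be
S=\sum_j j\,n_j,\qquad B=\sum_jc_jn_j .
\ee
Since $c_j-c_{j+1}=2j$, the net rates add up to $\Gamma(B+2S\bar f)$. For a normalised line
profile $\Phi$ we therefore have
\be\label{boltz}
\partial_tf=\frac{\pi^2\Gamma}{k^3}\,(B+2Sf)\,\Phi(\ln k-\ln k_*).
\ee
Each transition lowers $S$ by one and creates one dark photon, while each $N$ decay raises
$S$ by $J$. Hence
\be\label{cons}
S+n_{\gamma'}=JRt .
\ee

We use the standard Sobolev approximation~\cite{Sobolev,Elitzur}, in which $S$ and $B$ are
constant while a mode crosses the narrow line. Integrating Eq.~(\ref{boltz}) from $f=0$,
with $\int\Phi\,dt=1/\kappa$, gives the final occupation number
\be\label{fout}
f=b\,\frac{e^\tau-1}{\tau},\qquad
\tau=G\frac{S}{JRt},\qquad b=\frac G2\frac{B}{JRt}.
\ee
Here $\tau$ is the gain exponent, and $G$ is the value it would have if no particle had left
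the top state:
\be\label{G}
G=\frac{2\pi^2\Gamma JRt}{k_*^3\kappa}=\frac{\pi}{3}\,\frac{\mu'^2JR}{\Omega_{\rm M}H_0^2}.
\ee
We used $t^2/a^3=4/(9\Omega_{\rm M}H_0^2)$. Notice that $G$ is constant.

The line leaves dark photons behind at the rate $k_*^3\kappa f/\pi^2$. It is convenient to
introduce the occupation number at which this rate equals $JR$,
\be\label{fp}
f_{\rm p}=\frac{\pi^2JR}{k_*^3\kappa}\propto t^{-7}\propto k_*^{-21/8}.
\ee
Differentiating Eq.~(\ref{cons}) then gives $\dot S=JR\,(1-f/f_{\rm p})$, or
\be\label{tau}
\frac{d\tau}{d\ln t}=G\left(1-\frac{f}{f_{\rm p}}\right)-\tau .
\ee

\subsection{A two-sided bound on the emitted number}

For $G\geq17$ and any $J\geq1/2$, the number of dark photons with momentum below $k$ obeys
\be\label{bound}
1-\frac{\ln(1+f_{\rm p})}{G}\;\leq\;\frac{n_{\gamma'}(<k)}{JR\,t_k}\;\leq\;
1+\frac{(J+\frac12)^2}{2Jf_{\rm p}},
\ee
with $f_{\rm p}$ evaluated at $t_k$. No assumption on the populations $n_j$ is needed.

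To prove this, note that at $t_k$ the modes above $k$ are still empty and those below $k$
have reached their final values. By Eq.~(\ref{cons}), the ratio in Eq.~(\ref{bound}) equals
$1-\tau/G$. Since $J+j\leq c_j\leq(J+\frac12)^2$, we have
$Jn_\psi+S\leq B\leq(J+\frac12)^2n_\psi$. Therefore
\be\label{bbounds}
b\geq\frac G2\ \ \text{if }\tau\geq0,\qquad
b\leq\bar b\equiv\frac{G(J+\frac12)^2}{2J}.
\ee
It remains to show that $-\bar b/f_{\rm p}\leq\tau\leq L$, where
$L\equiv\ln(1+f_{\rm p})$.

At early times $\tau<L$, because $\tau\leq G$ while $L\to\infty$. Suppose that $\tau$ later
reaches $L$. Equations~(\ref{fout}) and (\ref{bbounds}) then give
$f/f_{\rm p}\geq G/(2L)$, so
\be
\frac{d\tau}{d\ln t}\leq G-L-\frac{G^2}{2L}\leq-(\sqrt2-1)\,G<-7 .
\ee
On the other hand, $dL/d\ln t=-7f_{\rm p}/(1+f_{\rm p})>-7$. Thus $\tau$ cannot cross $L$
from below.

For the other side, let $S_-(t)=-\bar bJRt/(Gf_{\rm p})\propto-t^8$. Whenever $S<S_-$, that
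is, $\tau<-\bar b/f_{\rm p}$, Eq.~(\ref{fout}) gives $f<\bar b/|\tau|<f_{\rm p}$, and so
$\dot S>0$. Both $S$ and $S_-$ vanish at $t=0$, and $S_-$ decreases. Hence $S$ never falls
below $S_-$. This proves Eq.~(\ref{bound}).

For $G\gg\ln f_{\rm p}$ and $f_{\rm p}\gg J$ the two bounds meet. Every decay of $N$ then
yields $J$ dark photons, and
\be\label{spectrum}
\frac{dn_{\gamma'}}{d\ln k}=\frac38\,JR\,t_k\propto k^{3/8},\qquad f=f_{\rm p}.
\ee
The dipole moment has dropped out. Stimulated transitions equalise the populations, taking
the mean of $j$ from $J$ to zero, and the emission cannot run away.

\subsection{Finite gain and finite line width}

The leading correction to $f$ follows from Eq.~(\ref{tau}). For nearly equal populations,
$B\simeq\frac23J(J+1)n_\psi$ and $b\simeq G(J+1)/3$. Write
$\ell(\tau)=\ln[(e^\tau-1)/\tau]$ and $\ell_\tau=d\ell/d\tau>0$. At lowest order $\tau$ is
fixed by $\ell(\tau)=\ln(f_{\rm p}/b)$. Deviations from this value decay at the rate
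$G\ell_\tau+1$ per unit $\ln t$. Using $d\tau/d\ln t=-7/\ell_\tau$, we find
\be\label{Y}
Y\equiv\frac{f}{f_{\rm p}}\simeq1-\frac{\tau-7/\ell_\tau}{G}.
\ee
This is valid while $|Y-1|\ll1$.

A fermion speed $v$ gives the line a full width $w=2v$ in $\ln k$. The resulting delay could
make the maser pulse. We check this in an idealised case, with a single speed (a flat
profile), $\tau>0$ and a frozen background. Use $\xi=\ln k_*$ as time, so that the pump
raises $\tau$ at the rate $r=3G/8$. A perturbation $\delta\tau\propto e^{\lambda\xi}$ changes
a mode that has advanced a distance $x$ into the line by
$\delta\ln f=(\delta\tau/w)\int_0^xe^{-\lambda y}dy$. Linearising the balance
$d\tau/d\xi=r-{\rm const}\times\tau\bar f$ gives
\be\label{stab}
\lambda+\frac r\tau+r\int_0^wK(y)\,e^{-\lambda y}\,dy=0,
\ee
where $K(y)=\int_y^wf\,dx\big/\big(w\int_0^wf\,dx\big)$ is positive and decreasing, with
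$\int K\,dy\leq1$.

A root with ${\rm Re}\,\lambda\geq0$ must have $|\lambda|\leq r$. If $rw\leq\pi$, then
$\int_0^y\cos(y'\,{\rm Im}\,\lambda)\,dy'\geq0$ for all $y\leq w$. By the second mean value
theorem, the integral in Eq.~(\ref{stab}) has a non-negative real part. The left-hand side
then has a positive real part, which is a contradiction. Steady emission is therefore stable
for
\be\label{narrow}
\tfrac34\,G\,v\leq\pi .
\ee
This condition is our reason for using eV-scale dark neutrinos, since active ones would be
too fast.

\section{Dark photon conversions into photons}
\label{sec:IV}

In a plasma, the transverse modes of $(A,A')$ have the squared mass matrix
\be\label{matrix}
\begin{pmatrix}\omega_{\rm p}^2&\epsilon m'^2\\ \epsilon m'^2&m'^2\end{pmatrix},
\ee
up to $O(\epsilon^2)$. A kinetically mixed dark photon has the same matrix in the basis where
only $A$ couples to electrons. The known conversion probability~\cite{Mirizzi,CaputoPRL}
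therefore applies. For $P\ll1$ it is
\be\label{P}
P(\nu)=\sum_i\frac{\pi\epsilon^2m'^2}{k\,(1+z_i)}
\left|\frac{d\ln\omega_{\rm p}^2}{dt}\right|_i^{-1}\equiv P_1\,\frac{\rm GHz}{\nu},
\ee
where the sum runs over the crossings $\omega_{\rm p}=m'$.

Following Ref.~\cite{Caputo}, we take $m'=3\times10^{-14}$ eV, for which the conversions
occur mainly at $z\lesssim6$. We place the emission before this epoch, so that $P_1$ is the
same at all frequencies of interest. The brightness temperature is $Pkf$, and
Eq.~(\ref{fp}) gives Eq.~(\ref{main}) with
\be\label{A}
A=\frac{3\pi^2}{8}\,\frac{P_1JR\,t_1}{k_1^2}.
\ee
Here $k_1=4.14\times10^{-6}$ eV corresponds to 1 GHz and $t_1=t_{k_1}$. For a general
expansion law, the same counting gives $t_k\propto k^{1/(2+p)}$ and
\be
\beta=-3+\frac1{2+p}.
\ee
Emission in the radiation era would give $-13/5$, so the index hardly depends on the epoch.

Mass mixing and kinetic mixing differ in how they couple the dark fermions to ordinary
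matter. In Eq.~(\ref{L}) the dipole couples only to $A'$. Inverting the quadratic form to
first order in $\epsilon$, the propagator that connects it to the electromagnetic current is
\be\label{prop}
\frac{\epsilon\,m'^2}{(q^2-m'^2)(q^2-\Pi)},
\ee
where $\Pi$ is the photon self-energy. With kinetic mixing the numerator would be
$\epsilon q^2$. Adding all decay channels, a plasmon thus sees the dipole moment
\be\label{mueff}
\mu_{\rm eff}\simeq\epsilon\,\frac{m'^2}{\omega_{\rm p}^2}\,\mu'
\Big(2\sum_jc_j\Big)^{1/2}.
\ee
In a red giant, $\omega_{\rm p}\sim10$ keV and $m'^2/\omega_{\rm p}^2\sim10^{-35}$. The factor
$m'^2/q^2$ likewise suppresses production in supernovae, at colliders and in the early
Universe. The resonance is unaffected, because it takes place at $q^2=m'^2$.

The absence of kinetic mixing is protected by a symmetry. The transformation $A'\to-A'$,
$\psi_j\to(-1)^{J-j}\psi_j$ is broken only by the soft term $\epsilon m'^2AA'$. Stueckelberg
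mixing was introduced by K\"ors and Nath~\cite{Kors}, and a similar suppression of plasmon
decays was used by Mass\'o and Redondo~\cite{Masso}.

\section{Constraints and allowed region}
\label{sec:V}

\subsection{The radio spectrum}

Table~\ref{tab:data} lists the nine measurements of Ref.~\cite{LWA} below 2 GHz and the six
ARCADE 2 points used in Refs.~\cite{Dev23,Dev25}. We subtract $T_0=2.725$ K and the known
sources, $T_{\rm src}=0.23\,{\rm K}\,(\nu/{\rm GHz})^{-2.7}$~\cite{Gervasi,Caputo}. Each
point then gives an estimate
\be\label{Ai}
A_i=(T_i-T_0-T_{\rm src})\,(\nu_i/{\rm GHz})^{21/8}.
\ee

\begin{table}[t]
\caption{Background temperatures~\cite{LWA,Fixsen} and the amplitudes of Eq.~(\ref{Ai}).
Equation~(\ref{main}) predicts a constant last column.}
\label{tab:data}
\begin{ruledtabular}
\begin{tabular}{ccc}
$\nu_i$ (GHz)&$T_i$ (K)&$A_i$ (K)\\ \hline
0.022&$19212\pm4095$&$0.55\pm0.18$\\
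0.040&$5792\pm963$&$0.95\pm0.21$\\
0.046&$4090\pm691$&$0.97\pm0.21$\\
0.050&$3443\pm526$&$1.03\pm0.20$\\
0.060&$2363\pm365$&$1.18\pm0.23$\\
0.070&$1505\pm208$&$1.12\pm0.19$\\
0.080&$1188\pm112$&$1.29\pm0.15$\\
0.408&$15.20\pm2.37$&$0.94\pm0.23$\\
1.419&$3.276\pm0.167$&$1.16\pm0.42$\\
3.20&$2.792\pm0.010$&$1.21\pm0.21$\\
3.41&$2.771\pm0.009$&$0.94\pm0.23$\\
7.97&$2.765\pm0.014$&$9.1\pm3.3$\\
8.33&$2.741\pm0.016$&$4.0\pm4.2$\\
9.72&$2.732\pm0.006$&$2.5\pm2.3$\\
10.49&$2.732\pm0.006$&$3.2\pm2.9$
\end{tabular}
\end{ruledtabular}
\end{table}

Treating the errors as independent, the fit is a weighted mean:
\be\label{fit}
A=1.04\pm0.06\ {\rm K},\qquad\chi^2/{\rm d.o.f.}=19.5/14 .
\ee
The points at 22 MHz and 7.97 GHz contribute $7.2$ and $6.1$ to $\chi^2$.

The spectrum of Ref.~\cite{Dev25} fits the six ARCADE 2 points alone somewhat better
($\chi^2\simeq4$ with two parameters, against $8$ here). It falls short of every point below
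100 MHz by more than three orders of magnitude. A pure power law with $\beta=-5/2$ gives
$\chi^2=25.6$ on the 15 points. The preference for $-21/8$ over $-5/2$ is mild, and it
disappears if one adopts the larger errors that Ref.~\cite{LWA} assigns to the ARCADE 2
points.

Equations~(\ref{A}) and (\ref{fit}) fix one combination of parameters,
\be\label{norm}
P_1\,J\,n_N\,\Gamma_Nt_1\simeq0.054\ {\rm cm}^{-3}.
\ee
FIRAS limits the conversion of CMB photons to $P_1\lesssim10^{-2}$~\cite{Caputo}. A nearly
constant pump needs $\Gamma_Nt_1\lesssim0.12$. Together these give
$Jn_N\gtrsim45\ {\rm cm}^{-3}$. A doublet would thus require almost a full neutrino species,
whereas $J\gtrsim4$ meets this condition with $\Delta N_{\rm eff}\simeq0.1$. The remaining
conditions are $G\gg\ln f_{\rm p}$, $J\Delta\ll Q$ and Eq.~(\ref{narrow}).

\subsection{A benchmark}

All these conditions are met for
\begin{gather}
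M=1.5\ {\rm eV},\quad Q=3m_s=0.06\ {\rm eV},\quad n_N=5\ {\rm cm}^{-3},\nonumber\\
J=50,\quad G=100,\quad P_1=2\times10^{-3},\quad 1+z(t_1)=13,\nonumber\\
\Gamma_Nt_1=0.12,\quad m_\phi t_1=0.5,\quad\phi_\infty=0.1\,M_{\rm Pl},\label{bench}
\end{gather}
where $M_{\rm Pl}$ is the reduced Planck mass. With $\Omega_{\rm M}=0.315$ and
$H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$, we have $t_1=1.16\times10^{16}$ s and
$\Delta(t_1)=5.4\times10^{-5}$ eV. It follows that $\Gamma_N^{-1}=3$ Gyr,
$m_\phi=2.8\times10^{-32}$ eV and, from Eq.~(\ref{G}), $\mu'=0.07\ {\rm GeV}^{-1}$. The band
from 22 MHz to 10.5 GHz is emitted between $z=33$ and $z=6.2$, well inside the matter era. A
single crossing in a homogeneous Universe would give this $P_1$ for
$\epsilon\simeq1.5\times10^{-7}$.

Table~\ref{tab:corr} shows the two largest corrections to Eq.~(\ref{main}). One is $Y$. The
other is the decline of the pump from its initial value $R_0$, due to the depletion of $N$
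and to the phase space factor $\Gamma_N\propto[(Q-J\Delta)^2-m_s^2]^{1/2}$. Taken alone, they
would shift the mean index between 22 MHz and 3.3 GHz by $+0.06$ and $-0.06$, respectively.
Their product is nearly constant here, and it lowers the amplitude from $1.16$ K to
$1.05$ K, in agreement with Eq.~(\ref{fit}).

\begin{table}[t]
\caption{Leading corrections for the benchmark~(\ref{bench}). The values of $f_{\rm p}$,
$\tau$ and $Y$ are from Eqs.~(\ref{fp}) and (\ref{Y}) with $R=R_0$. The expansion is only
rough in the last row.}
\label{tab:corr}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\nu$ (GHz)&$f_{\rm p}$&$\tau$&$Y$&$R/R_0$&$YR/R_0$\\ \hline
0.022&$2.7\times10^8$&14.7&0.93&0.97&0.90\\
0.080&$9.1\times10^6$&11.0&0.97&0.95&0.92\\
0.408&$1.3\times10^5$&6.1&1.02&0.89&0.91\\
1.0&$1.2\times10^4$&3.2&1.06&0.84&0.90\\
3.3&$5.3\times10^2$&$-3.1$&1.3&0.73&0.9
\end{tabular}
\end{ruledtabular}
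\end{table}

The other approximations hold as follows over the same range.
\begin{itemize}
\item The recoil speed is $v\simeq0.04$, so $3Gv/4\simeq3.0$. The thermal speed is at most
$0.014$. Recoil from dark photon emission is of relative order $J\Delta/(Mv)\lesssim0.1$.
\item The occupation number of $s$ is below $10^{-5}$, so the pump is not stimulated.
\item The force $gS/a^3$ of the ladder on $\phi$ is below $1\%$ of $m_\phi^2\phi_\infty$. The
curvature of the potential changes the spectrum by at most $4\%$.
\item $P\leq0.09$. The loss $-PT_0$ of CMB photons, omitted in the fit, is below $0.2\sigma$
at every point.
\end{itemize}

\subsection{Other constraints}

{\em Stars.} Even for $\epsilon=10^{-6}$, Eq.~(\ref{mueff}) gives
$\mu_{\rm eff}\sim10^{-42}\mu_{\rm B}$, thirty orders of magnitude below Eq.~(\ref{RG}). No
parameter depends on the environment. The $\psi_j$ carry no charge, so they acquire no
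millicharge.

{\em CMB.} The benchmark has $P_1$ five times below the FIRAS limit. The limit from Planck
power spectra is slightly weaker than that of FIRAS~\cite{Aramburo}. The stronger
cross-correlation limit of Ref.~\cite{McCarthy} is quoted for $m'\gtrsim10^{-13}$ eV. Each
dark photon returns on average an energy $Pk\leq P_1k_1$, and at most $2Jn_N$ are ever
emitted. The total is below $1.6\times10^{-5}$ of the CMB energy density, compared with the
FIRAS limit of $6\times10^{-5}$~\cite{Chluba}.

{\em Relic densities.} The population of $N$ corresponds to $\Delta N_{\rm eff}=0.045$ and
an effective mass of $0.07$ eV. This is below the Planck limit of $0.65$ eV~\cite{Planck} and
the recent limits of $0.15$--$0.28$ eV for a cool sterile relic~\cite{Ladeira}. We have not
compared it with Lyman-$\alpha$ data~\cite{Silva}. Once it oscillates, $\phi$ makes up a
fraction $3\phi_\infty^2/(8M_{\rm Pl}^2)\simeq0.4\%$ of the matter, against a limit of about
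$5\%$~\cite{Hlozek}.

{\em 21 cm line.} Almost all of the ERB appears as photons after reionisation. As in
Ref.~\cite{Caputo}, the limits on a radio background at cosmic dawn are therefore avoided.

\section{Final remarks}
\label{sec:VI}

\begin{itemize}
\item[(i)] The mechanism extends the boomerang explanation from the 3--10 GHz band to the
whole measured spectrum, and it satisfies the stellar bound without screening. The new
elements are the $t^2$ chirp, the index $-21/8$ that follows from it, and the
bound~(\ref{bound}). Stimulated relic decays were studied in Refs.~\cite{Bolliet,Caputo},
and pump-limited emission is standard in maser theory~\cite{Elitzur}.

\item[(ii)] Above about 5 GHz, $f_{\rm p}$ falls to $J$ and below. The ladder then drains
into its lowest state and releases up to $J$ further dark photons per particle. We expect a
shoulder above the power law in the 10--20 GHz band of the Tenerife Microwave
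Spectrometer~\cite{TMS}, but we have not computed its shape. The four points above 7 GHz all
lie above the power law and carry $0.2\%$ of the weight in Eq.~(\ref{fit}). In the benchmark
the pump closes near 40 GHz.

\item[(iii)] The benchmark also predicts a deficit $P=3.5\times10^{-5}\,T_0/k$ in the CMB
spectrum. A full Planck analysis~\cite{Aramburo} or a new spectrometer could reach it. By
Eq.~(\ref{norm}), a tighter limit on $P_1$ would raise the minimum of $Jn_N$ in proportion.

\item[(iv)] We have not computed the anisotropy of the ERB, which is known to be
small~\cite{Holder}. Our conversion stage is that of Ref.~\cite{Caputo}, whose estimate at
the same $m'$ lies below the 4--8 GHz limits. Reference~\cite{Acharya} is less optimistic.
The original boomerang mechanism has no such stage and is safer in this respect.

\item[(v)] Equation~(\ref{bound}) holds in the narrow-line limit, and Eq.~(\ref{narrow}) was
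derived for a single speed. Fine structure in the spectrum, on the scale of the line width,
would have to be studied with the full velocity distribution.

\item[(vi)] The model has more fields than that of Ref.~\cite{Dev25}, and it is an effective
theory valid below about $1/(J\mu')\simeq0.3$ GeV. The small mass of $\phi$ is not protected
against radiative corrections. We have also assumed that $\phi$ starts with
$|\phi|\ll2\times10^{-3}\phi_\infty$, which a Hubble-induced mass at early times could
arrange.
\end{itemize}

In conclusion, a constant pump and a thawing mass splitting fix the slope of the radio
excess at $-21/8$, within $1\sigma$ of the measured value. A determination of the index to
$\pm0.02$, after subtraction of the known sources, would distinguish the leading prediction
from the value $-5/2$ of stimulated dark matter decay.

\end{document}
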